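\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Cop and robber: the classification]{Cop and robber on finite and Alexandroff spaces: the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In which spaces is there a curve having a coincidence with every curve, so that a cop who follows it captures an invisible robber? Barmak found three necessary conditions for finite spaces and asked whether they suffice. We show that they do not, and that exactly one obstruction, a space of seven points, is missing. We extend the resulting classification to all Alexandroff spaces, and we determine when the cop is forced to change position on an uncountable set of times.
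\end{abstract}

\maketitle

\section{Introduction}

A cop and a robber move in a non-empty topological space $X$ along \textit{curves}, that is, continuous maps $\R_{\ge 0}\to X$. The cop receives no information during the game. A curve $\gamma$ is a \textit{strategy} for the cop if for each curve $\rho$ there is a time $t$ with $\gamma(t)=\rho(t)$. When no such $\gamma$ exists, the robber is said to have a strategy. A \textit{strong strategy} is defined in the same way with $[0,1]$ in place of $\R_{\ge 0}$. The game was introduced by Barmak \cite{Bar}. Maps which have a coincidence with every other map go back to Holszty\'nski \cite{Hol}, and related games on graphs are studied in \cite{BW,Has,CDST}.

The main subject of \cite{Bar} is the case of finite $T_0$ spaces, or equivalently finite posets. Let $\E(X)$ be the subspace of minimal and maximal points of such a space. By \cite[Corollary 25]{Bar}, if the cop has a strategy in $X$ then
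\begin{itemize}
\item[(B1)] $\E(X)$ is simply connected,
\item[(B2)] $\E(X)$ contains no copy of $S_{2,1}$ or of $S_{3,0}^{op}$,
\item[(B3)] $X$ contains no copy $A$ of $\Y$ with $\E(A)\subseteq \E(X)$.
\end{itemize}
The three small spaces involved are recalled in Section \ref{secobs}. Barmak proved that these conditions are sufficient in height $1$, and also in any height if the opposite of $\Y$ is forbidden as in (B3) \cite[Theorems 20 and 28]{Bar}. He found a self-similar strategy in one space not covered by these theorems \cite[Section 8]{Bar}, and he left open whether (B1)--(B3) are always sufficient. We know of no later progress on this question.

The answer is negative. The space $Z_3$ of Figure \ref{figz} satisfies the three conditions, and yet the robber has a strategy in it (Theorem \ref{thmz}). This is the only missing obstruction: \textit{the cop has a strategy in a finite space $X$ if and only if $X$ is $T_0$, satisfies {\rm (B1)--(B3)}, and contains no copy $A$ of $Z_3$ with $\E(A)\subseteq \E(X)$} (Corollary \ref{corfinite}). We deduce this from a classification of all the Alexandroff spaces, of any cardinality, in which the cop has a strategy (Theorem \ref{main}). We also decide when there is a strategy which is locally constant outside a countable set of times (Theorem \ref{thmjumps}). For Hausdorff spaces the answer is much simpler (Theorem \ref{thmhaus}). We do not settle the problem for spaces which are neither Alexandroff nor Hausdorff.

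Several ingredients come from \cite{Bar}: the use of retractions and of $\E(X)$, the max strategy, and the plan of sweeping $\E(X)$ from one end to the other. The Cantor set construction of Section \ref{secbridge} is a generalization of Barmak's self-similar example. We include proofs of the facts about posets that we borrow, since we need most of them for infinite spaces.

\section{General results}

A \textit{path} is a continuous map defined on a compact interval. We reparametrize paths linearly and concatenate them without comment. We say that $\rho$ \textit{avoids} $\gamma$ if $\rho(t)\neq\gamma(t)$ for all $t$ in their domain.

\begin{remark}\label{rembasic}
The following observations are in \cite[Sections 1 and 2]{Bar}. Let $\gamma$ be a strategy in $X$. Constant curves show that $\gamma$ is onto, so $X$ is path-connected. Every continuous $f:X\to X$ has a fixed point, or else $f\gamma$ would avoid $\gamma$. Hence $X$ is $T_0$: if $x\neq y$ had the same neighborhoods, we could send $x$ to $y$ and everything else to $x$. Finally, if $r:X\to A$ is a retraction, then $r\gamma$ is a strategy in $A$.
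\end{remark}

Let $a\neq b$ be closed points of $X$ and let $\gamma$ be a curve. A \textit{crossing} is an interval $[u,v]$ such that $\{\gamma(u),\gamma(v)\}=\{a,b\}$ and $\gamma$ omits $a$ and $b$ in $(u,v)$. We call it \textit{harmless} if there is a path $[u,v]\to X$ from $\gamma(v)$ to $\gamma(u)$ which avoids $\gamma$.

\begin{lemma}\label{lemcross}
If all the crossings are harmless, then $\gamma$ is not a strategy. A crossing is harmless if $\gamma$ has a constant value $y$ in some open subinterval and $a,b$ can be joined by a path in $X\sm\{y\}$.
\end{lemma}
\begin{proof}
Different crossings have disjoint interiors. Since $\gamma^{-1}(a)$ and $\gamma^{-1}(b)$ are closed and disjoint, a bounded interval meets only finitely many crossings. In each crossing the robber follows the path given by the hypothesis. Let $J$ be the closure of a component of the remaining times. As $J$ contains no crossing, $\gamma$ omits $a$ or $b$ in $J$, and the robber rests at an omitted point. These definitions agree at the ends of the crossings, where the robber occupies the point of $\{a,b\}$ left free by the cop.

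For the second assertion, the robber rests at $\gamma(v)$, travels in $X\sm\{y\}$ during the given subinterval, and then rests at $\gamma(u)$.
\end{proof}

The next result extends \cite[Theorem 4]{Bar}, which deals with CW-complexes. It is not used in the rest of the paper.

\begin{theorem}\label{thmhaus}
The cop has a strategy in a Hausdorff space $X$ if and only if $X$ is a point or an arc.
\end{theorem}
\begin{proof}
In an arc it is enough to go from one end to the other. Conversely, let $\gamma$ be a strategy. Then $X$ is the union of the sets $X_n=\gamma([0,n])$, which are Peano continua by the Hahn--Mazurkiewicz Theorem.

Suppose $X$ contains a simple triod $Y$. Since $Y$ is a retract of a square, Tietze's Theorem extends the identity of $Y$ successively to the compact Hausdorff spaces $Y\cup X_n$. This gives a function $r:X\to Y$ which fixes $Y$ pointwise and makes $r\gamma$ continuous. The robber has a strategy in $Y$ \cite[Example 3]{Bar}, and a curve in $Y$ which avoids $r\gamma$ also avoids $\gamma$. So $X$ contains no simple triod.

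A Peano continuum without simple triods is a point, an arc or a circle \cite[8.40]{Nad}. If some $X_n$ is a circle, then $X=X_n$ lacks the fixed point property. Thus the $X_n$ are nested arcs or points, and there is a bijection $h$ from $X$ to a real interval $J$ which is an embedding on each $X_n$. Every compact subset of $J$ lies in some $h(X_n)$. If $J$ were not compact it would have a fixed point free self-map $\varphi$, and $h^{-1}\varphi h\gamma$ would be a curve avoiding $\gamma$. Hence $J$ is compact and $X=X_n$ for some $n$.
\end{proof}

\section{Alexandroff spaces and their paths}

A space is \textit{Alexandroff} if every intersection of open sets is open. The $T_0$ Alexandroff spaces are the posets, with the down-sets as open sets, and the continuous maps between them are the order-preserving maps \cite{Ale}. From now on we identify the two notions. We write $U_x=\{y: y\le x\}$ and $F_x=\{y:y\ge x\}$, and we use ``below'' and ``above'' in the non-strict sense.

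A function $\gamma$ from an interval to a poset is continuous at $t$ if and only if $\gamma(s)\le\gamma(t)$ for all $s$ close to $t$. In particular, it is continuous at any time at which its value is a maximum of the poset. If $\gamma$ is continuous, preimages of minimal points are open and preimages of maximal points are closed. Two comparable points are joined by a path which takes no other value. A \textit{jump} of $\gamma$ is a time in no neighborhood of which $\gamma$ is constant.

\begin{lemma}\label{lempaths}
Let $X$ be a poset, $I$ an interval and $\gamma:I\to X$ a continuous map.
\begin{enumerate}
\item[(i)] $\gamma(I)$ is countable.
\item[(ii)] If $I$ is compact, $\gamma(I)$ contains only finitely many maximal points of $X$.
\item[(iii)] If $X$ is finite, each open subinterval of $I$ contains an open interval in which $\gamma$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
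Each value $\gamma(t)$ is the maximum of $\gamma(I\cap J)$ for some interval $J$ with rational ends, which proves (i). For (ii), cover $\gamma(I)$ by finitely many sets $U_x$. For (iii), choose a time at which $\gamma$ takes a value that is minimal among those taken in the subinterval.
\end{proof}

\begin{proposition}\label{propchains}
If the cop has a strategy in a poset $X$, then $X$ is countable, it has no infinite descending chain, and each point lies below a maximal point.
\end{proposition}
\begin{proof}
Let $\gamma$ be a strategy. It is onto, so $X$ is countable.

Suppose $x_0>x_1>\ldots$ is an infinite chain. Let $k(t)$ be the least $k$ such that $x_k\le\gamma(t)$, or $\infty$ if there is none. Then $k(s)\ge k(t)$ for $s$ close to $t$, so $O=k^{-1}(\infty)$ is open. Let $O_1,O_2,\ldots$ be its components. Choose integers $N_j\ge j$ such that $N_j>k(t)$ for each of the at most two boundary points $t$ of $O_j$. Put $n(t)=N_j$ for $t\in O_j$ and $n(t)=k(t)+1$ for $t\notin O$, and let $\rho(t)=x_{n(t)}$. If $\gamma(t)=x_i$ then $\rho(t)=x_{i+1}$, so $\rho$ avoids $\gamma$.

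Clearly $\rho$ is continuous in $O$. Let $t\notin O$. A time $s$ close enough to $t$ lies outside $O$, or in some $O_j$ with $j>k(t)$, or in some $O_j$ having $t$ in its boundary. In all three cases $n(s)\ge n(t)$. Thus $\rho$ is continuous, a contradiction.

Finally, suppose $x$ is below no maximal point. By Zorn's Lemma, $F_x$ contains a chain without upper bounds. Since $X$ is countable, this chain has a cofinal sequence $y_0<y_1<\ldots$. The map which sends $z\in X$ to the first $y_n$ such that $y_n\not\le z$ is order-preserving and has no fixed point. This contradicts Remark \ref{rembasic}.
\end{proof}

\section{Strategies for the robber}\label{secobs}

Consider the posets generated by the following relations.
\[
\begin{array}{ll}
\Y: & d<c,\quad c<a,\quad c<b.\\
S_{2,1}: & e,f,g<z,\quad e<a,\quad f<b.\\
S_{3,0}^{op}: & h<b_i,\quad p_i<b_i\quad (i=1,2,3).\\
Z_n: & e,f<z_1<z_2<\ldots<z_n,\quad e<a,\quad f<b.
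\end{array}
\]
The space $Z_2$ is the one studied in \cite[Section 8]{Bar}.

\begin{figure}[h]
\[
\xymatrix@R=10pt@C=14pt{
 & & z_3 \ar@{-}[d] & & \\
 & & z_2 \ar@{-}[d] & & \\
a \ar@{-}[dr] & & z_1 \ar@{-}[dl] \ar@{-}[dr] & & b \ar@{-}[dl] \\
 & e & & f & }
\]
\caption{The space $Z_3$.}\label{figz}
\end{figure}

The spaces $S_{2,1}$ and $Z_n$ have a symmetry which interchanges $a$ and $b$. So, when we study a crossing $[u,v]$ in them, we may assume that $\gamma(u)=a$ and $\gamma(v)=b$. Since $U_a=\{a,e\}$ and $U_b=\{b,f\}$, there is then an $\varepsilon>0$ such that $\gamma=e$ in $(u,u+\varepsilon)$ and $\gamma=f$ in $(v-\varepsilon,v)$.

\begin{example}\label{exold}
The robber has a strategy in $\Y$, $S_{2,1}$ and $S_{3,0}^{op}$ \cite[Examples 22, 16 and 18]{Bar}. Here are short proofs. Let $\gamma$ be a curve.

In $\Y$, every crossing contains an open interval in which $\gamma$ is constantly $c$ or constantly $d$. Removing either point leaves $\Y$ connected, so Lemma \ref{lemcross} applies.

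In $S_{2,1}$, a crossing in which $\gamma$ takes the value $g$ is harmless by the same lemma. In any other crossing the robber goes through $b,f,z,g$ during $(u,u+\varepsilon)$, rests at $g$, and goes through $g,z,e,a$ during $(v-\varepsilon,v)$.

In $S_{3,0}^{op}$, the open sets $V_i=\gamma^{-1}(p_i)$ have pairwise disjoint closures. Let $s_0=0$. Given $s_n$, consider the three numbers $\theta_i=\inf(V_i\cap[s_n,\infty))\in[s_n,\infty]$, of which the finite ones are distinct. Choose $k_n$ with $\theta_{k_n}$ largest. If $\theta_{k_n}=\infty$, the robber rests at $p_{k_n}$ from then on. Otherwise let $\theta_j$ be the middle value, choose $s_{n+1}\in V_j\cap(s_n,\theta_{k_n})$, and let him rest at $p_{k_n}$ between $s_n$ and $s_{n+1}$. Both $k_n$ and $k_{n+1}$ differ from $j$, so he can move from $p_{k_n}$ to $p_{k_{n+1}}$ in the complement of $p_j$ during a short interval around $s_{n+1}$. For $n\ge1$ the times $s_n$ and $s_{n+1}$ lie in different sets $V_i$. Hence $s_n\to\infty$ if the process does not stop, and we obtain a curve avoiding $\gamma$.
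\end{example}

\begin{theorem}\label{thmz}
{\rm (i)} The robber has a strategy in $Z_3$.

{\rm (ii)} Every strategy for the cop in $Z_2$ has uncountably many jumps.
\end{theorem}
\begin{proof}
Let $\gamma$ be any curve in $Z_3$, or a curve in $Z_2$ with countably many jumps. By Lemma \ref{lemcross} it suffices to show that a crossing $[u,v]$ with $\gamma(u)=a$ and $\gamma(v)=b$ is harmless. Removing one $z_i$ leaves the space connected, so we may assume that $\gamma$ is not constantly $z_i$ in any open subinterval.

Let $O_e$ and $O_f$ be the open sets of times in $(u,v)$ at which $\gamma$ equals $e$ and $f$, respectively. By Lemma \ref{lempaths}(iii) their union is dense in $(u,v)$. Therefore $(u,v)$ is the disjoint union of
\[
N_e=(u,v)\sm\overline{O_f},\qquad N_f=(u,v)\sm\overline{O_e},\qquad K=\overline{O_e}\cap\overline{O_f}.
\]
The sets $N_e$ and $N_f$ are open, and they contain $(u,u+\varepsilon)$ and $(v-\varepsilon,v)$ respectively. So $K$ is compact and non-empty. Note that $\gamma$ omits $f$ in $N_e$ and omits $e$ in $N_f$.

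(i) Suppose first that there are times $s<s'$ with $s\in O_e$, $s'\in O_f$ and $z_3\notin\gamma([s,s'])$. The robber goes through $b,f,z_3$ in a short interval around $s$, rests at $z_3$, and goes through $z_3,e,a$ in a short interval around $s'$. Before this he rests at $b$, and afterwards at $a$.

Suppose now that there are no such times. Define $\rho(u)=b$, $\rho(v)=a$ and
\[
\rho(t)=\begin{cases}
f & \text{if } t\in N_e,\\
e & \text{if } t\in N_f,\\
z_2 & \text{if } t\in K \text{ and } \gamma(t)\neq z_2,\\
z_1 & \text{if } t\in K \text{ and } \gamma(t)= z_2.
\end{cases}
\]
This function avoids $\gamma$. It is continuous at $u$, at $v$ and in $N_e\cup N_f$. It is also continuous wherever its value is $z_2$, because $\rho\le z_2$ in $(u,v)$. Let $t\in K$ with $\gamma(t)=z_2$, and let $I\subseteq (u,v)$ be an open interval around $t$ in which $\gamma\le z_2$. If $I$ contained two points $t_1<t_2$ of $K$, then a time $s\in O_e$ close to $t_1$ and a time $s'\in O_f$ close to $t_2$ would contradict our assumption. Thus $I\cap K=\{t\}$, so $\rho\le z_1$ in $I$ and $\rho$ is continuous at $t$.

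(ii) All the points of $K$ are jumps, so $K$ is countable. Each component of $(u,v)\sm K$ lies in $N_e$ or in $N_f$. If $w$ is isolated in $K$, the two components adjacent to $w$ are of different types, because $w\in\overline{O_e}\cap\overline{O_f}$.

We claim that some isolated point $w$ has $N_e$ on its left and $N_f$ on its right. If $K$ is finite, its first point will do. Otherwise the set of accumulation points of $K$ is non-empty, compact and countable, so it has an isolated point. On one side of that point there are two consecutive points of $K$ which are both isolated in $K$. Since the types alternate, one of these two is as claimed.

Choose $z_i\neq\gamma(w)$ and a small $\delta>0$. The path equal to $b$ in $[u,w-\delta]$, to $f$ in $(w-\delta,w)$, to $z_i$ at $w$, to $e$ in $(w,w+\delta)$ and to $a$ in $[w+\delta,v]$ avoids $\gamma$.
\end{proof}

The subspace $\E(Z_3)$ is the fence $a>e<z_3>f<b$, and each non-minimal point of $Z_3$ is below just one maximal point. So $Z_3$ satisfies (B1)--(B3), and the question of \cite{Bar} has a negative answer.

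\section{The subspace of extrema and the necessary conditions}\label{secnec}

Let $X$ be a poset. We regard $\E(X)$ as a graph, in which two different points are adjacent if they are comparable. A \textit{junction} is a minimal point of degree at least $2$. A \textit{leaf} is a maximal point of degree $1$. A \textit{bridge} is a maximal point adjacent to at least two junctions. The classification involves the following conditions.
\begin{itemize}
\item[(C1)] $X$ is countable and has no infinite descending chain.
\item[(C2)] Each non-minimal point of $X$ lies below exactly one maximal point.
\item[(C3)] The graph $\E(X)$ is a tree without infinite simple paths, and it contains no copy of $S_{2,1}$ or of $S_{3,0}^{op}$.
\item[(C4)] If $e\neq f$ are junctions, then $F_e\cap F_f$ contains no chain of three points.
\item[(C5)] At most one junction has infinite degree, and all its neighbors, with at most one exception, are leaves.
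\end{itemize}

Under (C2) there is a retraction $\pi:X\to\E(X)$ which sends each non-minimal point to the maximal point above it (cf.\ \cite[Remark 24]{Bar}).

Assume now (C1)--(C3). Given a junction $h$ and a neighbor $m$ of $h$, let $D(h,m)$ be the preimage under $\pi$ of the component of $\E(X)\sm\{h\}$ which contains $m$. For fixed $h$ these sets partition $X\sm\{h\}$, and points in different parts are incomparable. So a path which omits $h$ stays in one part. If $h$ is the only junction adjacent to $m$, then $D(h,m)=U_m\sm\{h\}$.

Let $m$ be a bridge, adjacent to junctions $e$ and $f$. It has no third neighbor, since $S_{2,1}$ is forbidden. Hence each point of $U_m$ is above $e$ or above $f$. Let
\[
L=\bigcup_{m'\neq m}D(e,m'),\qquad R=\bigcup_{m'\neq m}D(f,m').
\]
Then $X$ is the disjoint union of $L$, $U_m$ and $R$, and $D(e,m)\sm U_m=R$. The sets $L\cup\{e\}$ and $R\cup\{f\}$ are open, so $L$ and $R$ are closed. In particular $F_e\cap F_f\subseteq U_m$.

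\begin{lemma}\label{lemretract}
Assume {\rm (C1)--(C3)}. If $e\neq f$ are junctions and $F_e\cap F_f$ contains a chain of $n\ge1$ points, then $X$ retracts onto a copy $A$ of $Z_n$ with $\E(A)\subseteq\E(X)$.
\end{lemma}
\begin{proof}
A maximal point $m$ of $F_e\cap F_f$ is a bridge, and it is the maximum of this set. So we can take the chain to be $z_1<\ldots<z_n=m$. Choose neighbors $a\in L$ of $e$ and $b\in R$ of $f$, and let $A=\{a,b,e,f,z_1,\ldots,z_n\}$. The retraction fixes $a$ and $b$. It sends $L\sm\{a\}$ and $U_m\sm F_f$ to $e$, and it sends $R\sm\{b\}$ and $U_m\sm F_e$ to $f$. A point $x\in F_e\cap F_f$ goes to the greatest $z_i$ below $x$, or to $z_1$ if there is none. This map preserves the order because $L\cup\{e\}$, $R\cup\{f\}$, $U_m\sm F_f$, $U_m\sm F_e$ and $U_m$ are down-sets and $a,b$ are maximal.
\end{proof}

\begin{proposition}\label{propnec}
If the cop has a strategy in a poset $X$, then {\rm (C1)--(C5)} hold.
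\end{proposition}
\begin{proof}
We use Remark \ref{rembasic} throughout. The arguments for (C2) and (C3) are essentially those of \cite[Section 6]{Bar}.

Proposition \ref{propchains} gives (C1) and the existence of the maximal point in (C2). Suppose that a non-minimal point $c$ is below two maximal points $a\neq b$, and let $d<c$. Fixing $a$ and $b$, sending $U_d$ to $d$ and sending the remaining points to $c$, we get a retraction onto $\Y$. This contradicts Example \ref{exold}, so (C2) holds. It follows that the cop has a strategy in the retract $\E(X)$, which is therefore connected.

Suppose that $\E(X)$ has a cycle, and let $x_0,\ldots,x_{n-1}$ be a shortest one. Let $\ell(x)$ be the distance from $x_0$ to $x$ once the edge $x_0x_{n-1}$ is deleted. Then $\ell(x_i)=i$, and the parity of $\ell(x)$ tells whether $x$ is minimal or maximal. Hence $x\mapsto x_{\min(\ell(x),n-1)}$ is an order-preserving retraction onto the cycle. The cycle has the fixed point free map $x_i\mapsto x_{i+2}$, with indices modulo $n$. So $\E(X)$ is a tree.

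Each subtree is a retract of $\E(X)$ by the nearest point map. An infinite simple path $x_0,x_1,\ldots$ has the fixed point free map $x_i\mapsto x_{i+2}$, and $S_{2,1}$ and $S_{3,0}^{op}$ are excluded by Example \ref{exold}. This proves (C3). Condition (C4) follows from Lemma \ref{lemretract} and Theorem \ref{thmz}(i).

To prove (C5), let $\gamma$ be a strategy in $\E(X)$ and let $h$ be a junction of infinite degree. Let $V$ be the open set of times at which $\gamma$ is at a minimal point other than $h$. We claim that $V$ is bounded. Otherwise, take $0=s_0<s_1<\ldots$ tending to infinity, with $s_n\in V$ for $n\ge1$. By Lemma \ref{lempaths}(ii), some neighbor $b_n$ of $h$ is not in $\gamma([s_n,s_{n+1}])$. The robber escapes by resting at $b_n$ in that interval and moving through $h$ to $b_{n+1}$ around the time $s_{n+1}$.

If there were two junctions of infinite degree, the claim would show that $\gamma$ eventually takes only maximal values. It would then be eventually constant, and by Lemma \ref{lempaths}(ii) it would not be onto.

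Suppose finally that $h$ has two neighbors $b_1,b_2$ which are not leaves, and let $p_i<b_i$ be different from $h$. As $\E(X)$ is a tree, $p_1$ and $p_2$ have no common upper bound. So the non-empty bounded sets $V_i=\gamma^{-1}(p_i)$ have disjoint closures, and we may assume that some $s\in V_1$ is greater than $\sup V_2$. The robber rests at a neighbor of $h$ which is not in $\gamma([0,s])$. Around the time $s$ he goes through $h$ and $b_2$ to $p_2$, and he stays there. This curve avoids $\gamma$, a contradiction.
\end{proof}

\section{The max strategy and the passage of a bridge}\label{secbridge}

We begin with a version for infinite posets of the max strategy of \cite[Theorem 26]{Bar}.

\begin{lemma}\label{lemmax}
Let $Q$ be a poset which satisfies {\rm (C1)} and has a maximum $q$, and let $y$ be a minimal point of $Q$. There is a path $\tau=\tau(Q,y):[0,1]\to Q$ from $q$ to $y$ such that
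\begin{enumerate}
\item[(i)] for every $0<\varepsilon\le1$, no path $[0,\varepsilon]\to Q$ avoids $\tau|_{[0,\varepsilon]}$,
\item[(ii)] if $y$ is the minimum of $Q$, then $\tau^{-1}(y)$ is dense,
\item[(iii)] $\tau$ has countably many jumps.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Q=\{q\}$, take the constant path. Otherwise, by well-founded induction we may assume the result for all the posets $U_x$ with $x<q$. For such an $x$ and a minimal point $y'\le x$, let $\eta(x,y')$ be the loop formed by the reverse of $\tau(U_x,y')$ followed by $\tau(U_x,y')$.

Let $(x_n)_{n\ge2}$ be a sequence in $Q\sm\{q\}$ in which every point occurs infinitely often, and choose minimal points $y_n\le x_n$. Define $\tau$ to be $q$ at $0$ and at $\frac1n$ for $n\ge2$, and to be $y$ in $(\frac12,1]$. In the open interval $(\frac1{n+1},\frac1n)$, let it agree with $\eta(x_n,y_n)$, reparametrized over the closure of that interval. Since $q$ is the maximum, $\tau$ is continuous. Properties (ii) and (iii) follow from the inductive hypothesis.

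Let $\rho:[0,\varepsilon]\to Q$ be a path. If $\rho(0)=q$, there is a coincidence at $0$. If $\rho(0)=x<q$, then $\rho$ maps into $U_x$ some interval $[\frac1{n+1},\frac1n]$ with $x_n=x$. By induction there is a coincidence in the interior of this interval.
\end{proof}

For the rest of this section $X$ satisfies (C1)--(C4). We keep the notation $\eta(x,y)$ for any $x\in X$ and any minimal point $y\le x$. Two facts about a robber $\rho$ who avoids the cop will be used repeatedly.

\begin{itemize}
\item[(T)] Suppose that at time $t$ the cop begins to follow $\tau(Q,y)$ for some $Q\subseteq X$, or finishes following its reverse. Then $U_{\rho(t)}\not\subseteq Q$. In particular, $\rho(t)\notin Q$ if $Q$ is open.
\item[(G)] Suppose that the cop is at a junction $h$ at a dense set of times in a non-degenerate interval $I$. Then $\rho(I)$ is contained in a single set $D(h,m)$.
\end{itemize}
Fact (T) follows from Lemma \ref{lemmax}(i), since $\rho$ maps a neighborhood of $t$ into $U_{\rho(t)}$. It only requires that $\rho$ avoid the cop near $t$. For (G), the set $\rho^{-1}(h)\cap I$ is open in $I$ and misses a dense set, so it is empty.

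The next result says that the cop can pass a bridge without letting the robber get behind him.

\begin{proposition}\label{propbridge}
Let $m$ be a bridge with junctions $e,f$, and let $L,R$ be as in Section \ref{secnec}. There is a path $\beta:[0,1]\to U_m$ from $e$ to $f$ such that every path $\rho:[0,1]\to X$ which avoids $\beta$ and starts in $D(e,m)$ ends in $R$. If $F_e\cap F_f=\{m\}$, then $\beta$ can be chosen with countably many jumps.
\end{proposition}
\begin{proof}
Let $B=F_e\cap F_f$. If $x\in U_m\sm B$, then $x$ is above exactly one point $y\in\{e,f\}$, and $y$ is the minimum of $U_x$. In this case put $\lambda_x=\eta(x,y)$. If $x$ is a minimal element of $B$, let $\lambda_x$ be the reverse of $\tau(U_x\cap F_f,f)$ followed by $\tau(U_x\cap F_e,e)$. Note that this second kind of path goes from $f$ to $e$, against the direction in which the cop wants to advance. In both cases $\lambda_x:[0,1]\to U_x$ has the following properties.
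\begin{enumerate}
\item[(a)] If $\rho$ avoids $\lambda_x$ near the time $\frac12$, then $\rho(\frac12)\notin U_x$.
\item[(b)] The set $\lambda_x^{-1}(\{e,f\})$ is dense, and there are no times $s<s'$ with $\lambda_x(s)=e$ and $\lambda_x(s')=f$.
\end{enumerate}
Property (b) follows from Lemma \ref{lemmax}(ii) and the definition. For $x\notin B$, property (a) is (T). Let $x$ be minimal in $B$ and suppose that $w=\rho(\frac12)\in U_x$. Since $\lambda_x(\frac12)=x$, we have $w<x$, so $w\notin B$. Then $U_w$ is contained in $U_x\cap F_e$ or in $U_x\cap F_f$, contrary to (T).

\medskip

\noindent Case 1: $B=\{m\}$. Let $\beta$ be the reverse of $\lambda_m$, which has countably many jumps. It takes the value $e$ densely in $[0,\frac12]$ and the value $f$ densely in $[\frac12,1]$. If $\rho$ is as in the statement, then $\rho(\frac12)\in D(e,m)\sm U_m=R$ by (G) and (a). By (G) again, $\rho(1)\in R$.

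\medskip

\noindent Case 2: $B\neq\{m\}$. By (C4), each point of $B\sm\{m\}$ is minimal in $B$. Thus $\lambda_x$ is defined for every $x<m$. Let $(x_n)_{n\ge1}$ be a sequence in $U_m\sm\{m\}$ in which every point occurs infinitely often. Let $C$ be the middle-thirds Cantor set built on the interval $[\frac13,\frac23]$. The open intervals removed at step $n$ of its construction are called \textit{gaps of generation} $n$.

Define $\beta$ to be $e$ in $[0,\frac13)$, to be $m$ in $C$, and to be $f$ in $(\frac23,1]$. In each gap of generation $n$, let it agree with $\lambda_{x_n}$, reparametrized over the closure of the gap. Since $m$ is the maximum of $U_m$, the map $\beta$ is continuous. Let $\rho$ avoid $\beta$, with $\rho(0)\in D(e,m)$.

We claim that $\rho(t)\notin U_m$ for every $t\in C$. Certainly $\rho(t)\neq m$. If $\rho(t)=x<m$, then $\rho$ maps a neighborhood of $t$ into $U_x$. This neighborhood contains gaps of all sufficiently large generations, hence one of a generation $n$ with $x_n=x$. This contradicts (a).

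By (G) and the claim, $\rho(\frac13)\in R$ and $\rho(\frac23)\in L\cup R$. Suppose that $\rho(\frac23)\in L$. As $L$ and $R$ are closed, there is a first time $v\in[\frac13,\frac23]$ with $\rho(v)\in L$, and a last time $u\in[\frac13,v]$ with $\rho(u)\in R$. Then $u<v$ and $\rho((u,v))\subseteq U_m$. By the claim, $(u,v)$ lies in a single gap.

Since $R\cup\{f\}$ and $L\cup\{e\}$ are open, for a small $\varepsilon>0$ we have $\rho=f$ in $(u,u+\varepsilon)$ and $\rho=e$ in $(v-\varepsilon,v)$. By the density in (b), $\beta$ must take the value $e$ in the first of these intervals and the value $f$ in the second. This contradicts the other half of (b). Hence $\rho(\frac23)\in R$, and (G) gives $\rho(1)\in R$.
\end{proof}

\section{The classification}

\begin{theorem}\label{main}
The cop has a strategy in an Alexandroff space $X$ if and only if $X$ is $T_0$ and satisfies {\rm (C1)--(C5)}. He has a strong strategy if and only if, in addition, $X$ has finitely many maximal points.
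\end{theorem}
\begin{proof}
A strong strategy is onto, and it becomes a strategy when it is extended by a constant. So the necessity of the conditions follows from Remark \ref{rembasic}, Proposition \ref{propnec} and Lemma \ref{lempaths}(ii).

Conversely, assume (C1)--(C5). If $X$ has a maximum, Lemma \ref{lemmax} provides a strong strategy. Otherwise $X$ has at least two maximal points, so there is at least one junction.

Let $T$ be the subtree of $\E(X)$ obtained by removing all the vertices of degree $1$. A maximal point has degree at most $2$ in $T$ because $S_{2,1}$ is forbidden. The same is true of a junction because $S_{3,0}^{op}$ is forbidden. Since there are no infinite simple paths, $T$ is a finite path. Let $h_1,\ldots,h_k$ be the junctions in the order of this path, and for $1\le i<k$ let $m_i$ be the bridge between $h_i$ and $h_{i+1}$. By (C5), a junction of infinite degree is an end of $T$. If there is one, we orient $T$ so that it is the last vertex, and hence equal to $h_k$.

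Let $m_0$ be the first vertex of $T$ if this is a maximal point, and a leaf adjacent to $h_1$ otherwise. If $h_k$ has finite degree, define $m_k\neq m_0$ in the same way at the other end. These choices are possible because junctions have degree at least $2$. Every maximal point other than the $m_i$ is a leaf adjacent to some $h_i$. We call these points \textit{side leaves}.

We now describe the route of the cop, and we follow a robber who is assumed to avoid it. We show by induction that for each $1\le i\le k$ there is a time at which
\begin{equation}\tag{$I_i$}
\text{the cop is at $h_i$ and the robber is in $D(h_i,m)$ for some $m\neq m_{i-1}$.}
\end{equation}
During $[0,1]$ the cop follows the reverse of $\tau(U_{m_0},h_1)$, and during $(1,2]$ he is at $h_1$. By (T), the robber is outside $U_{m_0}$ at time $1$. Since $D(h_1,m_0)\subseteq U_{m_0}$, (G) gives $(I_1)$ at time $2$.

Suppose that $(I_i)$ holds. The cop follows the loops $\eta(b,h_i)$, one for each side leaf $b$ adjacent to $h_i$, spending a unit of time in each. Since $h_i$ is the minimum of $U_b$, he is at $h_i$ at a dense set of times. By (G) the robber remains in the same set $D(h_i,m)$ throughout. As $D(h_i,b)\subseteq U_b$, (T) shows that $m$ is not a side leaf.

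If $h_i$ has infinite degree, then $i=k$ and these countably many loops fill all the remaining time. Every neighbor of $h_k$ other than $m_{k-1}$ is a side leaf, so we have reached a contradiction.

If $h_i$ has finite degree, we conclude that $m=m_i$. When $i<k$, the cop next follows the path of Proposition \ref{propbridge} from $h_i$ to $h_{i+1}$, and at its end $(I_{i+1})$ holds. When $i=k$, he waits at $h_k$ during an interval $[t-1,t)$ and begins to follow $\tau(U_{m_k},h_k)$ at time $t$. By (G), at time $t$ the robber is in $D(h_k,m_k)\subseteq U_{m_k}$, which contradicts (T).

Thus no robber avoids the route. If no junction has infinite degree, in particular if there are finitely many maximal points, the route takes a finite time and is a strong strategy.
\end{proof}

A \textit{crown} is a poset of height $1$ whose graph is a cycle.

\begin{corollary}\label{corfinite}
The following are equivalent for a finite space $X$.
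\begin{enumerate}
\item[(i)] The cop has a strategy in $X$.
\item[(ii)] $X$ is $T_0$, satisfies {\rm (B1)--(B3)}, and contains no copy $A$ of $Z_3$ with $\E(A)\subseteq\E(X)$.
\item[(iii)] $X$ is connected and $T_0$, and no retract of $X$ is homeomorphic to a crown, $\Y$, $S_{2,1}$, $S_{3,0}^{op}$ or $Z_3$.
\end{enumerate}
\end{corollary}
\begin{proof}
For a finite poset, (C1) and (C5) are automatic, (B3) is a restatement of (C2), and (B1) and (B2) together are a restatement of (C3). Assume that these hold. If (C4) fails, Lemma \ref{lemretract} gives a copy of $Z_3$ as in (ii). Conversely, in such a copy $e$ and $f$ are junctions of $X$, so (C4) fails. Hence (i) and (ii) are equivalent by Theorem \ref{main}.

The robber has a strategy in each space listed in (iii), so (i) implies (iii). Finally, the proof of Proposition \ref{propnec} shows that a finite connected poset which violates (C2), (C3) or (C4) retracts onto one of these spaces.
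\end{proof}

In particular $Z_3$ is the unique smallest space for which (B1)--(B3) are not sufficient, and these three conditions do suffice in height at most $2$. (The statement for height $2$ appears without proof in a commented-out passage of the source file of \cite{Bar}.) The winner in a finite space can be found in polynomial time by checking (C2)--(C4). Corollary \ref{corfinite} also solves the art gallery problem of \cite{Bar}, which by \cite[Proposition 11]{Bar} is equivalent to the game in the opposite of the poset of rooms.

\section{When a Cantor set is unavoidable}

The jumps of a curve form a closed set, so either they are countable or they contain a Cantor set. It is asserted informally in \cite[Section 8]{Bar} that $Z_2$ requires a more complicated strategy than the earlier examples of that paper. Theorem \ref{thmz}(ii) makes this precise, and $Z_2$ accounts for every instance of the phenomenon.

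\begin{theorem}\label{thmjumps}
Let $X$ be an Alexandroff space in which the cop has a strategy. The following are equivalent.
\begin{enumerate}
\item[(i)] The cop has a strategy with countably many jumps.
\item[(ii)] $Z_2$ is not a retract of $X$.
\item[(iii)] Any two different junctions of $X$ have at most one common upper bound.
\end{enumerate}
\end{theorem}
\begin{proof}
If $r:X\to Z_2$ is a retraction and $\gamma$ is a strategy, then $r\gamma$ is a strategy in $Z_2$ and each jump of $r\gamma$ is a jump of $\gamma$. So (i) implies (ii) by Theorem \ref{thmz}(ii).

If two different junctions $e,f$ have two common upper bounds, then $F_e\cap F_f$, which has a maximum, contains a chain of two points. So (ii) implies (iii) by Lemma \ref{lemretract}.

If (iii) holds, every bridge falls under Case 1 of Proposition \ref{propbridge}. The route in the proof of Theorem \ref{main} is then a locally finite concatenation of paths with countably many jumps, and (i) follows.
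\end{proof}

\begin{thebibliography}{9}

\bibitem{Ale} P.S. Alexandroff. \textit{Diskrete R\"aume}. Mat. Sbornik (N.S.) 2 (1937), 501--518.

\bibitem{Bar} J.A. Barmak. \textit{Cop and robber on finite spaces}. arXiv:2210.12099 (2022).

\bibitem{BW} J.R. Britnell, M. Wildon. \textit{Finding a princess in a palace: a pursuit--evasion problem}. Electron. J. Combin. 20 (2013).

\bibitem{CDST} N. Chiarelli, P. Dorbec, M. Stojakovi\'c, A. Taranenko. \textit{Patrolling cop vs omniscient robber}. arXiv:2603.08052 (2026).

\bibitem{Has} J. Haslegrave. \textit{An evasion game on a graph}. Discrete Math. 314 (2014), 1--5.

\bibitem{Hol} W. Holszty\'nski. \textit{Une g\'en\'eralisation du th\'eor\`eme de Brouwer sur les points invariants}. Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 12 (1964), 603--606.

\bibitem{Nad} S.B. Nadler, Jr. \textit{Continuum theory. An introduction}. Marcel Dekker, New York, 1992.

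\end{thebibliography}

\end{document}
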